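\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cc}{\mathtt{cc}}
\newcommand{\tree}{\mathtt{tree}}
\newcommand{\tail}{\mathtt{tail}}
\newcommand{\child}{\mathtt{child}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\title{Connectivity problems parameterized by treedepth:\\ a short proof via partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hegerfeld and Kratsch (STACS 2020) showed that the Cut\&Count technique can be made to work in polynomial space when the graph comes with an elimination forest of depth $d$. Their Monte-Carlo algorithms take time $\Oh^*(3^d)$ for \textsc{Connected Vertex Cover}, \textsc{Feedback Vertex Set}, and \textsc{Steiner Tree}, and time $\Oh^*(4^d)$ for \textsc{Connected Dominating Set} and \textsc{Connected Odd Cycle Transversal}. Their proof designs and verifies a separate counting procedure for each problem.

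We give one short, self-contained proof of all five results, with the same bounds on time, space, and error. Each problem is decided by a divisibility test on a partition function with three or four states, and the distributive law evaluates any such function along the elimination forest. The proof needs no partial solutions, marker vertices, edge counters, inclusion-exclusion, or Isolation Lemma.
\end{abstract}

\section{Introduction}

Many NP-hard graph problems become tractable when the input can be decomposed along small separators, a property measured by the treewidth $\mathrm{tw}$. Connectivity constraints are expensive in this setting, because the obvious dynamic program remembers a partition of each separator. The Cut\&Count technique of Cygan et al.~\cite{CNPPRW} avoids partitions. It rests on the observation that a graph with $c$ components has exactly $2^c$ ordered cuts crossed by no edge, so that connectivity can be read off a power of two. This gives randomized algorithms with running time $\Oh^*(\alpha^{\mathrm{tw}})$ for small constants $\alpha$.\footnote{We write $\Oh^*$ to suppress factors polynomial in the size of the input.}

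These algorithms store exponentially large tables. For the more restrictive parameter treedepth, tables can often be replaced by branching, which needs only polynomial space~\cite{PW}. Hegerfeld and Kratsch~\cite{HK20} achieved this for five connectivity problems while keeping the bases $\alpha$ known for treewidth.

\subparagraph*{Our contribution.}
We give a simpler proof of their result (Theorem~\ref{thm:main}). Given an elimination forest of depth $d$, polynomial-space algorithms with one-sided error solve
\begin{itemize}
 \item \textsc{Connected Vertex Cover}, \textsc{Steiner Tree}, and \textsc{Feedback Vertex Set} in time $\Oh^*(3^d)$,
 \item \textsc{Connected Dominating Set} and \textsc{Connected Odd Cycle Transversal} in time $\Oh^*(4^d)$.
\end{itemize}
The cancellation behind the proof is still that of Cut\&Count, and the algorithm still branches along the forest. The savings are of three kinds.

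First, we never relate the problems to the elimination forest. For each of the five problems, the proof in~\cite{HK20} defines two families of partial solutions and three equations for counting them, which it justifies by bijections and case distinctions. We describe each problem by one row of a table of weights and check that row on the whole graph. A single recurrence, which does not depend on the problem, replaces the fifteen equations.

Second, \textsc{Feedback Vertex Set} needs no machinery of its own. In~\cite{HK20} it requires marker vertices, a second set of random weights, counters for edges and markers, and a sum over all edge counts. We instead give weight $2$ to each edge that survives the deletion. A remaining vertex set $Y$ is then counted $2^{\cc(G[Y])+|E(G[Y])|}$ times, where $\cc$ is the number of components. This equals $2^{|Y|}$ if $G[Y]$ is a forest and is a higher power of two otherwise.

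Third, we guess no solution vertex, we use no inclusion-exclusion branching for domination, and we replace the Isolation Lemma~\cite{MVV} by the fact that a nonzero linear polynomial has at most one root. No external result is used in the proof.

\subparagraph*{Related work.}
The individual tools have precedents; our contribution is the formulation in which they prove all five results at once. Evaluating a partition function~\cite{GT} along an elimination forest is known in artificial intelligence as search along a pseudo tree; see Freuder and Quinn~\cite{FQ} and Dechter and Mateescu~\cite{DM}. Counting cuts modulo a higher power of two, rather than fixing the side of one vertex, appears in~\cite{NPSW,HK23}. Li and Nederlof~\cite{LN} count in this way to solve \textsc{Feedback Vertex Set} without markers. Their argument is the closest to ours for that problem, but it still tracks the number of edges and uses a modulus that depends on it. The identity behind our edge weight $2$ is classical. It is a case of van der Waerden's expansion of the Ising model~\cite{vdW}, and also of Koutis's test for linear independence~\cite{Koutis}.

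Giving each undominated vertex a free binary choice is an idea found in a parity argument of Brouwer, Csorba, and Schrijver~\cite{BCSch}. Kundu et al.~\cite{KPSXZ} combine it with Cut\&Count to reduce \textsc{Connected Dominating Set} to counting satisfying assignments. Modulo two, it agrees with the inclusion-exclusion in~\cite{PW,HK20}. Lemma~\ref{lem:test} is a multilinear case of the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}, whose use in characteristic two is common in parameterized algorithms~\cite{Williams}.

Work after~\cite{HK20} has widened the range of problems. Nederlof et al.~\cite{NPSW} solve \textsc{Hamiltonian Cycle} in time $\Oh^*(5^d)$ and polynomial space, and Kratsch~\cite{Kratsch} lowers the base to $4$. Bergougnoux, Chekan, and Stamoulis~\cite{BCS} prove a meta-theorem for a logic with connectivity and acyclicity constraints. It is much more general than Theorem~\ref{thm:main}, but has a longer proof and gives time $2^{\Oh(d)}n^{\Oh(1)}$ rather than the bases $3$ and $4$.

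\subparagraph*{Organization.}
Section~\ref{sec:prelims} fixes notation and proves the identity test. Section~\ref{sec:cc} defines the weights, shows that they recognize solutions, evaluates the partition function, and derives the theorem. Section~\ref{sec:conclusion} has closing remarks.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}

Throughout, $G=(V,E)$ is a simple undirected graph with $n$ vertices and $m$ edges. It need not be connected. For $Y\subseteq V$, we write $G[Y]$ for the induced subgraph, $G-Y$ for $G[V\setminus Y]$, and $N[Y]$ for the set of vertices that lie in $Y$ or have a neighbor in $Y$. A graph $H$ has $\cc(H)$ connected components. The graph without vertices has no components, and it counts as a forest and as bipartite.

The bracket $[\pi]$ equals $1$ if the statement $\pi$ holds and $0$ if not. The function $g[v\mapsto s]$ extends $g$ by mapping $v$ to $s$. A polynomial is \emph{multilinear} if it has degree at most one in each variable. Given variables $x_v$ for $v\in V$, we abbreviate $x^Y=\prod_{v\in Y}x_v$.

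\subsection{Treedepth}

\begin{dfn}
A rooted forest on the vertex set $V$ is an \emph{elimination forest} of $G$ if every edge of $G$ joins a vertex to one of its ancestors. Its \emph{depth} is the maximum number of vertices on a root-to-leaf path. The least possible depth is the \emph{treedepth} of $G$.
\end{dfn}

As in~\cite{PW,HK20}, $\child(v)$ is the set of children of $v$ in the forest, $\tree[v]$ consists of $v$ and its descendants, $\tail(v)$ is the set of proper ancestors of $v$, and $\tail[v]=\tail(v)\cup\{v\}$.

\subsection{Identity Testing}

\begin{lem}[cf.~\cite{Schwartz,Zippel}]
\label{lem:test}
Let $F\in\FF_2[x_1,\dots,x_j]$ be nonzero and multilinear, and let $w_1,\dots,w_j$ be independent and uniform in $\{1,\dots,M\}$. Then $F(t^{w_1},\dots,t^{w_j})\in\FF_2[t]$ is zero with probability at most $j/M$.
\end{lem}

\begin{proof}
Substitute one variable at a time. Suppose that the polynomial is nonzero before step $i$, and write it as $F_1x_i+F_0$ with $F_0,F_1\in\FF_2[t,x_{i+1},\dots,x_j]$. If it vanished at both $x_i=t^a$ and $x_i=t^b$ with $a\neq b$, then $F_1\cdot(t^a-t^b)=0$. This would give $F_1=0$ and then $F_0=0$, a contradiction. So each of the $j$ steps turns a nonzero polynomial into zero with probability at most $1/M$.
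\end{proof}

\section{Cut\&Count via Partition Functions}
\label{sec:cc}

\subsection{Setup}

The five problems have a common form.

\begin{center}
\begin{tabularx}{\textwidth}{lX}
\hline\hline
\textbf{Input:} & A graph $G=(V,E)$, an integer $k$, and for \textsc{Steiner Tree} a set $T\subseteq V$.\\
\textbf{Question:} & Does some $X\subseteq V$ with $|X|=k$ have the property below?\\[1mm]
\multicolumn{2}{l}{%
\begin{tabular}{@{}ll@{}}
\textsc{Connected Vertex Cover} & $G[X]$ is connected and $G-X$ has no edges.\\
\textsc{Steiner Tree} & $G[X]$ is connected and $T\subseteq X$.\\
\textsc{Connected Dominating Set} & $G[X]$ is connected and $N[X]=V$.\\
\textsc{Connected Odd Cycle Transversal} & $G[X]$ is connected and $G-X$ is bipartite.\\
\textsc{Feedback Vertex Set} & $G-X$ is a forest.
\end{tabular}}\\
\hline\hline
\end{tabularx}
\end{center}

We call such a set $X$ a \emph{solution}. As in~\cite{HK20}, the size is prescribed exactly; for size at most $k$ one tries each size. The empty set can be checked directly, so we assume $1\le k\le n$.

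\begin{dfn}
Let $S$ be a finite set of \emph{states}. Suppose that we are given \emph{vertex weights} $a_v(s)$ and \emph{edge weights} $b(s,s')=b(s',s)$ in a commutative ring, for all $v\in V$ and $s,s'\in S$. Their \emph{partition function} is
\[
 P=\sum_{f\colon V\to S}\ \prod_{v\in V}a_v(f(v))\prod_{\{u,v\}\in E}b(f(u),f(v)).
\]
The summand indexed by $f$ is the \emph{weight} of the assignment $f$.
\end{dfn}

We use the states $\sL,\sR,\sA$, and for two problems a fourth state $\sB$. The states $\sL$ and $\sR$ are the two sides of a cut. With variables $x_v,y_v$ for $v\in V$, every problem has
\[
 a_v(\sL)=a_v(\sR)=x_v\quad\text{for all }v\in V,\qquad b(\sL,\sR)=0.
\]
All other weights are $1$, with the exceptions in Table~\ref{tab:weights}. The table also fixes two integers $\ell$ and~$p$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllcc@{}}
\toprule
Problem & States & Exceptional weights & $\ell$ & $p$\\
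\midrule
\textsc{Conn.\ Vertex Cover} & $\sL,\sR,\sA$ & $b(\sA,\sA)=0$ & $k$ & $1$\\
\textsc{Steiner Tree} & $\sL,\sR,\sA$ & $a_v(\sA)=0$ for $v\in T$ & $k$ & $1$\\
\textsc{Conn.\ Dominating Set} & $\sL,\sR,\sA,\sB$ & $b(\sL,\sB)=b(\sR,\sB)=0$ & $k$ & $1$\\
\textsc{Conn.\ Odd Cycle Transv.} & $\sL,\sR,\sA,\sB$ & $b(\sA,\sA)=b(\sB,\sB)=0$, $a_v(\sB)=y_v$ & $k$ & $1$\\
\textsc{Feedback Vertex Set} & $\sL,\sR,\sA$ & $b(\sL,\sL)=b(\sR,\sR)=2$ & $n-k$ & $n-k$\\
\bottomrule
\end{tabular}
\caption{The problem-specific part of the algorithm.}
\label{tab:weights}
\end{table}

\subsection{The Cut Part}

The first step does not involve the elimination forest.

\begin{lem}
\label{lem:cut}
For each of the five problems, the terms of $P$ of total degree $\ell$ in the variables $x_v$ sum to $2^pQ$, where $Q$ is a multilinear polynomial with integer coefficients. The instance has a solution if and only if $Q$ has an odd coefficient.
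\end{lem}

\begin{proof}
Each vertex contributes at most one of its own variables to the weight of an assignment, and the edge weights are integers. Hence $P$ is multilinear.

Group the assignments $f$ by the set $Y=f^{-1}(\{\sL,\sR\})$. Since $b(\sL,\sR)=0$, an assignment of nonzero weight is constant on each component of $G[Y]$. The weights are symmetric in $\sL$ and $\sR$, so switching a whole component between these two states preserves the weight. Therefore
\begin{equation}
\label{eq:cut}
 P=\sum_{Y\subseteq V}2^{\cc(G[Y])}\,r(Y)\,x^Y,
\end{equation}
where $r(Y)\,x^Y$ is the total weight of the assignments that give state $\sL$ to all of $Y$ and use neither $\sL$ nor $\sR$ elsewhere. The factor $r(Y)$ contains no variable $x_v$, so different sets $Y$ contribute different monomials. We can thus examine the contribution $2^{\cc(G[Y])-p}\,r(Y)\,x^Y$ to $Q$ separately for each set $Y$ of size $\ell$.

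In the first four problems, $p=1$ and $Y\neq\emptyset$. So $2^{\cc(G[Y])-p}$ is an integer, and it is odd exactly when $G[Y]$ is connected. The factor $r(Y)$ tests the other requirement:
\begin{itemize}
 \item \textsc{Connected Vertex Cover}. All vertices outside $Y$ have state $\sA$, and an edge between two of them has weight $0$. So $r(Y)=[G-Y\text{ has no edges}]$.
 \item \textsc{Steiner Tree}. All vertices outside $Y$ have state $\sA$, which has weight $0$ at a terminal. So $r(Y)=[T\subseteq Y]$.
 \item \textsc{Connected Dominating Set}. The vertices of $N[Y]\setminus Y$ must have state $\sA$, while those outside $N[Y]$ choose freely between $\sA$ and $\sB$. So $r(Y)=2^{|V\setminus N[Y]|}$, which is odd exactly when $N[Y]=V$.
 \item \textsc{Connected Odd Cycle Transversal}. The states $\sA$ and $\sB$ must properly color $G-Y$. Each such coloring adds to $r(Y)$ the monomial $y^W$, where $W$ is its class of state $\sB$. These monomials are distinct, so $r(Y)$ has an odd coefficient exactly when $G-Y$ is bipartite.
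\end{itemize}
In each case the contribution of $Y$ has integer coefficients, and one of them is odd if and only if $Y$ is a solution.

For \textsc{Feedback Vertex Set}, we have $r(Y)=2^{|E(G[Y])|}$ and $p=|Y|=n-k$. The contribution of $Y$ is therefore
\[
 2^{|E(G[Y])|-(|Y|-\cc(G[Y]))}\,x^Y.
\]
Choose a spanning tree in each component of $G[Y]$. These trees have $|Y|-\cc(G[Y])$ edges in total, so the exponent counts the remaining edges of $G[Y]$. It is nonnegative, and it is zero exactly when $G[Y]$ is a forest. So the coefficient is an integer, and it is odd if and only if $V\setminus Y$ is a solution.
\end{proof}

\subsection{The Count Part}

The second step does not involve the five problems.

\begin{lem}[cf.~\cite{FQ,DM}]
\label{lem:count}
Consider a partition function with a constant number $q$ of states, over a ring of integer polynomials in a constant number of variables. Suppose that each weight is $0$, $1$, $2$, or a monomial of degree $n^{\Oh(1)}$ with coefficient $1$. Given an elimination forest of depth $d$, we can compute $P$ in time $\Oh^*(q^d)$ and polynomial space.
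\end{lem}

\begin{proof}
Charge each edge of $G$ to its deeper endpoint. The weight of $f$ is then $\prod_{v\in V}\varphi_v(f)$, where
\[
 \varphi_v(f)=a_v(f(v))\prod_{u\in\tail(v),\ \{u,v\}\in E}b(f(u),f(v))
\]
depends only on the states of $\tail[v]$. For $v\in V$ and $g\colon\tail(v)\to S$, let
\[
 P_v(g)=\sum_{h\colon\tree[v]\to S}\ \prod_{u\in\tree[v]}\varphi_u(g\cup h).
\]
Fix the state $s$ of $v$ in this sum. For each child $c$ of $v$, the factors $\varphi_u$ with $u\in\tree[c]$ now depend only on the restriction of $h$ to $\tree[c]$. These restrictions range independently, so the distributive law gives
\begin{equation}
\label{eq:count}
 P_v(g)=\sum_{s\in S}\varphi_v(g[v\mapsto s])\prod_{c\in\child(v)}P_c(g[v\mapsto s]).
\end{equation}
At a leaf the product is empty and equals $1$. For the same reason, $P$ is the product of $P_v(\emptyset)$ over the roots $v$.

Evaluate~\eqref{eq:count} recursively. Each pair $(v,g)$ is visited once, so there are at most $nq^{d-1}$ calls. Each call performs $\Oh(n)$ ring operations of its own. At most $d$ calls are active at a time, and each keeps its arguments, a running sum, and a running product. Every intermediate value expands into a sum of at most $q^n$ products of at most $n+m$ weights. Its degree is therefore polynomial, and its coefficients lie between $0$ and $q^n2^{n+m}$. As the number of variables is constant, each value takes polynomial space and each ring operation takes polynomial time.
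\end{proof}

\begin{thm}[\cite{HK20}]
\label{thm:main}
Given a graph with an elimination forest of depth $d$, Monte-Carlo algorithms solve \textsc{Connected Vertex Cover}, \textsc{Steiner Tree}, and \textsc{Feedback Vertex Set} in time $\Oh^*(3^d)$, and \textsc{Connected Dominating Set} and \textsc{Connected Odd Cycle Transversal} in time $\Oh^*(4^d)$. They use polynomial space, reject every no-instance, and accept every yes-instance with probability at least $1/2$.
\end{thm}

\begin{proof}
Take the weights and the integers $\ell,p$ from Table~\ref{tab:weights}, and run the following algorithm.
\begin{enumerate}
 \item For all $v\in V$, draw $w_v,w'_v\in\{1,\dots,4n\}$ independently and uniformly. In the weights, replace $x_v$ by $z\,t^{w_v}$ and $y_v$ by $t^{w'_v}$.
 \item Compute the resulting partition function in $\ZZ[t,z]$ by Lemma~\ref{lem:count}.
 \item Divide its coefficient of $z^\ell$ by $2^p$. Accept if the resulting polynomial in $t$ has an odd coefficient, and reject otherwise.
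\end{enumerate}
The time and space bounds are those of Lemma~\ref{lem:count} with $q=3$ or $q=4$.

The exponent of $z$ records the total degree in the variables $x_v$. So the polynomial tested in step~3 is the polynomial $Q$ of Lemma~\ref{lem:cut} under the substitution $x_v=t^{w_v}$, $y_v=t^{w'_v}$. Substitution commutes with reduction modulo~$2$. On a no-instance, $Q\bmod 2$ is zero and the algorithm rejects. On a yes-instance, $Q\bmod 2$ is a nonzero multilinear polynomial in at most $2n$ variables. By Lemma~\ref{lem:test}, the algorithm then rejects with probability at most $2n/(4n)=1/2$.
\end{proof}

\subsection{Variants}

The proof of Lemma~\ref{lem:cut} treats each set $Y$ separately, which yields three variants with little extra work.

\subparagraph*{Vertex costs.}
Let each vertex $v$ have a polynomially bounded nonnegative integer cost $\gamma_v$. Replace $x_v$ by $z\,t^{w_v}\zeta^{\gamma_v}$, where $\zeta$ is a third variable. The coefficient of $z^\ell\zeta^C$ collects the sets $Y$ of size $\ell$ and cost $C$. The cost of $Y$ also determines the cost of its complement. So for all five problems, the same test detects a solution of given size and cost.

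\subparagraph*{Parity.}
For the four problems that do not use the variables $y_v$, the number of solutions is congruent to $Q(1,\dots,1)$ modulo~$2$. Replacing every $x_v$ by $z$ computes this parity deterministically within the same bounds. For \textsc{Feedback Vertex Set}, this is a polynomial-space treedepth counterpart of the $\Oh^*(3^{\mathrm{tw}})$ parity algorithm of Bojikian and Kratsch~\cite{BK}.

\subparagraph*{Connected Feedback Vertex Set.}
Here $G[X]$ must be connected and $G-X$ must be a forest; this extension is announced without proof in~\cite{HK20}. Use four states with the exceptional weights $b(\sA,\sB)=0$ and $b(\sA,\sA)=b(\sB,\sB)=2$, and put $\ell=k$ and $p=1+n-k$. Then~\eqref{eq:cut} holds with $r(Y)=2^{\cc(G-Y)+|E(G-Y)|}$. For $|Y|=k$, the coefficient of $x^Y$ in $Q$ is
\[
 2^{\cc(G[Y])-1}\cdot 2^{|E(G-Y)|-(n-k-\cc(G-Y))}.
\]
As before, both factors are integers, and both are odd exactly when $Y$ is a solution. The algorithm of Theorem~\ref{thm:main} therefore applies with running time $\Oh^*(4^d)$.

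\section{Conclusion}
\label{sec:conclusion}

The five algorithms of Hegerfeld and Kratsch follow from two identities and a zero test. Equation~\eqref{eq:cut} says what a partition function counts, and equation~\eqref{eq:count} evaluates it. The base of the running time is the number of states.

The proof does not improve these bases, and it remains randomized. Randomness serves only to decide whether $Q$ vanishes modulo~$2$. It would be interesting to know whether this can be decided deterministically within the same time and space.

\end{document}
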